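\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title{On the strength of $Q$-polynomial association schemes as spherical designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, by one integration by parts, of Suda's criterion in terms of Krein numbers for the embedding of a $Q$-polynomial association scheme to be a spherical $t$-design.
We also prove, without Leonard's theorem, the known bound $t\leq5$ for $P$- and $Q$-polynomial schemes embedded in dimension at least three.
\end{abstract}

\section{Introduction}

A $Q$-polynomial association scheme can be realized as a set of unit vectors in its first eigenspace.
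One measure of the regularity of this set is its strength as a spherical design, a notion introduced in 1977 by Delsarte, Goethals and Seidel \cite{DGS}.
The strength is always at least $2$, and it is at least $3$ exactly when $a_1^*=0$; see \cite{CGS}.
In 2004, Munemasa \cite{M} found the conditions on the Krein numbers for $t=4,5$, and in 2009 Suda \cite[Theorem~3.1]{Su} found them for all $t$.
Suda encodes the moments of the embedding in a Catalan matrix, shows by counting weighted lattice paths that they determine the Krein numbers, and compares this matrix with the expansion of monomials in Gegenbauer polynomials.
Gegenbauer polynomials also underlie Kodalen's later constraints on Krein numbers \cite[Chapter~3]{K}.

In this paper we prove Suda's criterion by evaluating a single polynomial for each $t$.
We need no lattice paths, no Gegenbauer polynomials, no formula for the moments of the sphere, and no theorem recovering recurrence coefficients from moments.
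The value $mk/(m+2k-2)$ in the criterion comes directly from an integration by parts.
The device of applying such an identity to products of orthogonal polynomials is borrowed from the theory of Laguerre--Freud equations; see \cite{BR}.

Suda also showed, using derived designs, that $P$- and $Q$-polynomial schemes embedded in dimension at least three have strength at most $8$.
In 2026, Lansdown, Martin, Munemasa, Suda and Tanaka \cite{LMMST} lowered this to $5$ by exhibiting a cubic polynomial which vanishes on the embedding.
Their cubic comes from Leonard's theorem \cite{L}.
In Section~4 we follow their strategy, but obtain the cubic by interpolation, so that Leonard's theorem is not needed.

\section{Preliminaries}

We refer to \cite{BI} for the basic definitions.
Let $(X,\mathcal R)$, $\mathcal R=\{R_0,\dots,R_d\}$, be a symmetric association scheme with class $d\geq1$, and put $n=|X|$.
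Let $E_0=\frac1nJ,E_1,\dots,E_d$ be its primitive idempotents, and put $m_k=\tr E_k$ and $m=m_1$.
Throughout, the scheme is $Q$-polynomial for this ordering. That is, with $\circ$ denoting the entrywise product,
\begin{equation}\label{krein}
nE_1\circ E_k=b_{k-1}^*E_{k-1}+a_k^*E_k+c_{k+1}^*E_{k+1}\qquad(0\leq k\leq d),
\end{equation}
where $E_{-1}=E_{d+1}=0$ and the numbers $b_0^*,\dots,b_{d-1}^*,c_1^*,\dots,c_d^*$ are positive.
With $c_0^*=b_d^*=0$ one has $a_k^*+b_k^*+c_k^*=m$.
We assume $m\geq2$; for the trivial case $m=1$ see Remark~\ref{m1}.

The embedding $\tilde X=\{\tilde x\mid x\in X\}\subset S^{m-1}$ is defined by $\langle\tilde x,\tilde y\rangle=\frac nmE_1(x,y)$.
Define polynomials $v_k$ of degree $k$ in a variable $s$ by $v_{-1}=0$, $v_0=1$ and
\begin{equation}\label{rec}
ms\,v_k=b_{k-1}^*v_{k-1}+a_k^*v_k+c_{k+1}^*v_{k+1}\qquad(0\leq k<d).
\end{equation}
Comparing with \eqref{krein}, we get
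\begin{equation}\label{entry}
v_k(\langle\tilde x,\tilde y\rangle)=nE_k(x,y),\qquad\text{in particular}\quad v_k(1)=m_k.
\end{equation}
Since the $E_k$ span the Bose--Mesner algebra, the inner product $\langle\tilde x,\tilde y\rangle$ determines the relation containing $(x,y)$.
In particular $x\mapsto\tilde x$ is injective.

For a real polynomial $f(s)$, we consider the two averages
\[
L(f)=\frac1{n^2}\sum_{x,y\in X}f(\langle\tilde x,\tilde y\rangle),\qquad
S(f)=\int_{S^{m-1}}f(\langle\xi,\eta\rangle)\,d\sigma(\eta),
\]
where $\sigma$ is the uniform probability measure and $\xi$ is any unit vector.
By \eqref{entry}, we have $L(v_jv_k)=\tr(E_jE_k)$ and $L(ms\,v_jv_k)=\tr((nE_1\circ E_j)E_k)$. Hence
\begin{equation}\label{orth}
L(v_jv_k)=\delta_{jk}m_k,\qquad L(sv_k^2)=\frac{a_k^*m_k}m,\qquad L(sv_{k-1}v_k)=\frac{c_k^*m_k}m.
\end{equation}
The first equation shows that
\begin{equation}\label{repr}
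L(fv_k)=0\quad\text{and}\quad L\bigl(f\cdot(v_0+\dots+v_{k-1})\bigr)=f(1)\qquad\text{if }\deg f<k,
\end{equation}
since it suffices to check this for $f=v_0,\dots,v_{k-1}$.

The average $S(f)$ is a constant multiple of $\int_{-1}^1f(s)(1-s^2)^{(m-3)/2}ds$.
So $S$ vanishes on odd polynomials, and integrating the derivative of $(1-s^2)^{(m-1)/2}f$ over $[-1,1]$ gives
\begin{equation}\label{parts}
S\bigl((1-s^2)f'-(m-1)sf\bigr)=0\qquad\text{for every }f.
\end{equation}

The set $\tilde X$ is a spherical $t$-design if each polynomial on $\mathbb R^m$ of degree at most $t$ has the same average over $\tilde X$ as over $S^{m-1}$.
We recall Sidel'nikov's criterion \cite{Si} with its usual proof.

\begin{lemma}\label{sidel}
$\tilde X$ is a spherical $t$-design if and only if $L(f)=S(f)$ whenever $\deg f\leq t$.
\end{lemma}
\begin{proof}
The entries of the tensors $T=\frac1n\sum_x\tilde x^{\otimes i}$ and $U=\int\eta^{\otimes i}d\sigma(\eta)$ are the two averages of the monomials of degree $i$.
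We have $\langle T,T\rangle=L(s^i)$ and $\langle T,U\rangle=\langle U,U\rangle=S(s^i)$, so $\|T-U\|^2=L(s^i)-S(s^i)$.
\end{proof}

\section{Spherical designs from $Q$-polynomial schemes}

Let $1\leq t\leq2d+1$ and $k=\lfloor t/2\rfloor$, and suppose that $a_i^*=0$ for all $i<k$.
Then $v_k$ has the parity of $k$, by \eqref{rec}.
We write down a polynomial $p_t$ of degree exactly $t$ with $S(p_t)=0$, and compute $L(p_t)$.

If $t=2k+1$, take the odd polynomial $p_t=sv_k^2$. By \eqref{orth},
\begin{equation}\label{odd}
L(p_{2k+1})=\frac{m_k}m\,a_k^*.
\end{equation}

If $t=2k$, put $g=v_0+\dots+v_{k-1}$ and take
\[
p_t=(1-s^2)(v_kg)'-(m-1)sv_kg,
\]
so that $S(p_t)=0$ by \eqref{parts}. The product rule gives
\[
p_t=rg+qv_k-(m+2k-2)\,sv_kg,
\]
where
\[
r=(1-s^2)v_k'+ksv_k,\qquad q=(1-s^2)g'+(k-1)sg.
\]
The top terms cancel in both $r$ and $q$, and $r$ has the parity of $k+1$.
So $r$ and $q$ have degree less than $k$, and $p_t$ has degree exactly $2k$.
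By \eqref{repr} and \eqref{orth},
\[
L(rg)=r(1)=km_k,\qquad L(qv_k)=0,\qquad L(sv_kg)=L(sv_{k-1}v_k)=\frac{c_k^*m_k}m.
\]
Therefore
\begin{equation}\label{even}
L(p_{2k})=\frac{m_k}m\bigl(mk-(m+2k-2)c_k^*\bigr).
\end{equation}
These two evaluations give Suda's criterion.

\begin{theorem}[{\cite[Theorem~3.1]{Su}}]\label{main}
For a $Q$-polynomial association scheme with embedding $\tilde X\subset S^{m-1}$ and an integer $t\geq0$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\tilde X$ is a spherical $t$-design;
\item[(2)] $a_i^*=0$ for $0\leq i\leq\lfloor(t-1)/2\rfloor$, and $c_j^*=\dfrac{mj}{m+2j-2}$ for $1\leq j\leq\lceil(t-1)/2\rceil$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $t$. Both conditions hold trivially for $t=0$.
Let $1\leq t\leq2d+1$.
Each condition implies the same condition for $t-1$, so we may assume that both hold for $t-1$.
Then $a_i^*=0$ for $i<\lfloor t/2\rfloor$, so the computation above applies, and $L=S$ on polynomials of degree less than $t$.
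By Lemma~\ref{sidel}, (1) is now equivalent to $L(p_t)=S(p_t)=0$.
By \eqref{odd} or \eqref{even}, this is precisely the equation added to (2) on passing from $t-1$ to $t$.

For $t=2d+1$, condition (2) would give $m=a_d^*+c_d^*=md/(m+2d-2)$, that is, $m+d=2$, which is impossible.
Thus (1) and (2) both fail for $t=2d+1$, and hence for all larger $t$.
\end{proof}

\begin{remark}\label{m1}
If $m=1$, then $d=1$ and $\tilde X=S^0$, which is a $t$-design for every $t$.
In this case the Krein numbers in (2) exist only for $t\leq3$, and then (2) holds because $a_0^*=a_1^*=0$ and $c_1^*=1$.
\end{remark}

\section{$P$- and $Q$-polynomial schemes}

Let $V_k$ be the column space of $E_k$, regarded as a space of functions on $X$, and put $V_k=0$ for $k>d$.
The next lemma is a well-known consequence of the vanishing of Krein parameters; compare \cite{CGS}.

\begin{lemma}\label{degree}
If $F$ is a polynomial on $\mathbb R^m$ of degree at most $j$, then the function $z\mapsto F(\tilde z)$ lies in $V_0+\dots+V_j$.
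\end{lemma}
\begin{proof}
For $i<k\leq d$, it follows from $E_k^2=E_k$, \eqref{entry} and \eqref{repr} that
\[
\sum_{x\in X}\Bigl\|\sum_{z\in X}E_k(x,z)\,\tilde z^{\otimes i}\Bigr\|^2
=\sum_{z,z'\in X}E_k(z,z')\langle\tilde z,\tilde z'\rangle^i=nL(s^iv_k)=0.
\]
So $E_k$ annihilates every monomial of degree less than $k$.
\end{proof}

Now suppose that the scheme is also $P$-polynomial, so that $R_i$ is the relation of being at distance $i$ in the connected regular graph $(X,R_1)$.
The following bound, which contains Suda's bound $t\leq8$, is due to \cite{LMMST}.
The last paragraph of the proof is their method, based on an observation which they attribute to Bannai.
The construction of the cubic is in the spirit of Terwilliger's derivation of the tridiagonal relations \cite[Section~15]{T}.

\begin{theorem}\label{five}
If $(X,\mathcal R)$ is $P$- and $Q$-polynomial with $m\geq3$, and $\tilde X$ is a spherical $t$-design, then $t\leq5$.
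\end{theorem}
\begin{proof}
As $n>2$, the valency is at least $2$, so there are adjacent vertices $x,y$ with $\tilde y\neq\pm\tilde x$.
Consider the linear forms $u=\langle\tilde x,\cdot\,\rangle$ and $w=\langle\tilde y,\cdot\,\rangle$.
Let $s_i$ be the inner product of two points of $\tilde X$ in relation $R_i$.
Since $s_0,\dots,s_d$ are distinct, interpolation gives a polynomial $\varphi=\sum_{k=0}^d\alpha_kv_k$ with
\[
\varphi(s_i)-\varphi(s_{i+1})=s_is_{i+1}(s_i-s_{i+1})\qquad(0\leq i<d).
\]
At each point of $\tilde X$ we have $(u,w)=(s_i,s_j)$ with $|i-j|\leq1$, by the triangle inequality. Hence
\[
uw(u-w)=\varphi(u)-\varphi(w)=\sum_{k=0}^d\alpha_k\bigl(v_k(u)-v_k(w)\bigr)\qquad\text{on }\tilde X.
\]
The $k$-th summand lies in $V_k$ by \eqref{entry}, and the left side lies in $V_0+\dots+V_3$ by Lemma~\ref{degree}.
So the summands with $k>3$ vanish on $\tilde X$, and therefore so does the cubic
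\[
F=uw(u-w)-\sum_{k=0}^{\min(3,d)}\alpha_k\bigl(v_k(u)-v_k(w)\bigr).
\]

As a polynomial in $u$ and $w$, $F$ is nonzero, because $u^2w$ has coefficient $1$.
Since $m\geq3$ and $\tilde x,\tilde y$ are linearly independent, $(u,w)$ maps $S^{m-1}$ onto a filled ellipse, which has interior points.
So $F$ does not vanish identically on $S^{m-1}$.
Thus $F^2$, of degree $6$, has positive average over $S^{m-1}$ and average zero over $\tilde X$, and $\tilde X$ is not a $6$-design.
\end{proof}

\begin{remark}
(1) The hypothesis $m\geq3$ cannot be dropped, since the regular $n$-gon is an $(n-1)$-design in $S^1$.

(2) The bound is attained by the icosahedron and by the examples of Munemasa \cite{M}.
The schemes with $d\geq3$ attaining it are determined in \cite{LMMST}; we have not reproved that classification.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BI} E. Bannai and T. Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, Menlo Park, 1984.
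\bibitem{BR} S. Belmehdi and A. Ronveaux, Laguerre--Freud's equations for the recurrence coefficients of semi-classical orthogonal polynomials, J. Approx. Theory 76 (1994), 351--368.
\bibitem{CGS} P. J. Cameron, J.-M. Goethals and J. J. Seidel, The Krein condition, spherical designs, Norton algebras and permutation groups, Indag. Math. 40 (1978), 196--206.
\bibitem{DGS} P. Delsarte, J.-M. Goethals and J. J. Seidel, Spherical codes and designs, Geom. Dedicata 6 (1977), 363--388.
\bibitem{K} B. G. Kodalen, \emph{Cometric Association Schemes}, Ph.D. thesis, Worcester Polytechnic Institute, 2019, arXiv:1905.06959.
\bibitem{LMMST} J. Lansdown, W. J. Martin, A. Munemasa, S. Suda and H. Tanaka, On the spherical design properties of a $P$- and $Q$-polynomial association scheme, arXiv:2608.27082.
\bibitem{L} D. A. Leonard, Orthogonal polynomials, duality and association schemes, SIAM J. Math. Anal. 13 (1982), 656--663.
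\bibitem{M} A. Munemasa, Spherical 5-designs obtained from finite unitary groups, European J. Combin. 25 (2004), 261--267.
\bibitem{Si} V. M. Sidel'nikov, New bounds for densest packing of spheres in $n$-dimensional Euclidean space, Mat. Sb. 95 (1974), 148--158.
\bibitem{Su} S. Suda, On spherical designs obtained from $Q$-polynomial association schemes, J. Combin. Des. 19 (2011), 167--177, arXiv:0910.4628.
\bibitem{T} P. Terwilliger, Distance-regular graphs, the subconstituent algebra, and the $Q$-polynomial property, arXiv:2207.07747.
\end{thebibliography}

\end{document}
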